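\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Isothermal lensing by Rolle's theorem]{Rolle's Theorem and Gravitational Lensing by Isothermal Galaxies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The bright images produced by an isothermal elliptical galaxy satisfy a transcendental equation. Khavinson and Lundberg used complex dynamics to show that it has at most eight solutions, and Bergweiler and Eremenko lowered this to the sharp value six by studying the caustic. We give a short proof of the sharp bound using only Rolle's theorem. Degenerate solutions need no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

In this note, we show by calculus that the equation
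\begin{equation}\label{lens}
\arcsin\left(\frac{k}{\bar z+\bar w}\right)=z
\end{equation}
has at most six solutions. Here $k$ is any real number, $w$ is any complex number, and $\arcsin$ is the principal branch.

The equation comes from gravitational lensing. Suppose that the projected density of a galaxy is proportional to $1/s$ on the ellipses $sE$, $0<s\le1$, and vanishes outside the ellipse $E$. After an affine change of variable, the bright images of a point source satisfy \eqref{lens}, with $k$ determined by the galaxy and $w$ by the position of the source (see \cite{FKK} and the appendix of \cite{KL}).

Khavinson and Lundberg \cite{KL} bounded the number of solutions by $8$. Following the method of \cite{KS} and \cite{KN}, they combined the argument principle for harmonic functions with a version of Fatou's theorem on attracting fixed points. Bergweiler and Eremenko \cite{BE} then obtained the sharp bound $6$, for $k>0$, without dynamics. They used Lyzzaik's local theory of harmonic mappings \cite{L} to find the cusps and the shape of the caustic, and from these they estimated winding numbers. Both arguments count nondegenerate solutions first. Both need a further step when the source lies on the caustic, where the number of solutions can jump (see \cite[Proposition 3]{BE}).

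Our proof applies Rolle's theorem twice: once along the critical curve of the lens mapping, and once along a level curve of its imaginary part. It uses no winding numbers, iteration, or perturbation, and it quotes nothing from the papers above. It does owe two ideas to earlier work. Counting solutions by Rolle's theorem along a curve is the basic device of Khovanskii's theory of fewnomials \cite{Kh}. Intersecting the caustic with horizontal lines is the idea behind \cite[Proposition 1]{BE}; our Lemma \ref{critical} is a version of that step, and the cubic \eqref{cubic} is the cusp equation of \cite[Section 3]{BE}. What we add is a short derivation of this lemma, and a direct passage from it to the number of solutions. The next section recalls Rolle's theorem in the form we need, and the third contains the proof.

\section{Preliminaries: Rolle's Theorem Along a Curve}

Let $g$ be a real function, continuous on a union of $p$ intervals and differentiable in their interiors, where $g'$ has $m$ zeros. These zeros cut the intervals into $p+m$ pieces. By Rolle's theorem $g$ is one-to-one, hence strictly monotone, on each piece, endpoints included. In particular, $g$ takes each value at most $p+m$ times.

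Write $z=x+iy$, and let $F=U+iV$ be a smooth mapping with Jacobian $J=U_xV_y-U_yV_x$. Where $V_x\neq0$, a level curve of $V$ is locally a smooth graph $x=\xi(y)$ with $\xi'=-V_y/V_x$. Therefore
\begin{equation}\label{along}
\frac{d}{dy}\,U(\xi(y)+iy)=-\frac{J}{V_x}.
\end{equation}

\section{A Sharp Bound for the Number of Images}

If $k=0$, only $z=0$ can solve \eqref{lens}, so we assume $k\ne0$. Put $a+ib=-w$. The principal branch of $\arcsin$ takes its values in the strip $|x|\le\pi/2$, whatever convention is used on the cuts. Taking sines, we see that every solution of \eqref{lens} satisfies
\begin{equation}\label{F}
F(z):=z-\frac{k}{\overline{\sin z}}=a+ib,\qquad |x|\le\frac{\pi}{2},\quad z\neq0.
\end{equation}
The real and imaginary parts of $F$ are
\[
U=x-\frac{k\sin x\cosh y}{\cosh^2y-\cos^2x},\qquad
V=y-\frac{k\cos x\sinh y}{\cosh^2y-\cos^2x}.
\]
Note that $U$ is odd in $x$ and even in $y$, while $V$ is even in $x$ and odd in $y$. In the region $\Omega:=\{0<x<\pi/2,\ y>0\}$ we have $V_x\neq0$, since $c/(\cosh^2y-c^2)$ has positive derivative in $c\in[0,1]$. The Jacobian is
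\[
J=|F_z|^2-|F_{\bar z}|^2=1-\frac{k^2|\cos z|^2}{|\sin z|^4}.
\]
Let $C:=\{z\in\Omega: J(z)=0\}$ be the critical curve in $\Omega$.

\begin{lemma}\label{critical}
On $C$, the function $V$ is positive and takes each value at most three times. If $k>0$, it takes each value at most twice.
\end{lemma}

\begin{proof}
A point $z\in\Omega$ lies on $C$ exactly when
\[
|\sin z|^2=kt\quad\text{and}\quad|\cos z|^2=t^2
\]
for some real $t$. Adding and subtracting, we can rewrite this as
\[
\cosh2y=t^2+kt,\qquad \cos2x=t^2-kt.
\]
So $C$ has a smooth parametrization $z(t)$, defined on the set $T$ where $|t^2-1|<kt<t^2+1$. Equivalently, $t$ has the sign of $k$, and $\tau=|t|$ satisfies $|\tau-1/\tau|<|k|<\tau+1/\tau$. The first inequality defines an interval. The second is automatic if $|k|<2$, and otherwise excludes an interval or a point. Thus $T$ consists of at most two intervals, and of only one if $|k|<2$.

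On $C$, write $\cos z=t\eta$ and $\lambda=\re\eta=\cos x\cosh y/t$. Then $|\eta|=1$, and $\eta\ne1$ because $\cos z$ is not real in $\Omega$. Since $|\sin z|^2=kt$, we have
\[
F(z)=z-\frac{\sin z}{t},\qquad\text{so}\qquad V=y-\lambda\tanh y\ge y-\tanh y>0.
\]

Now suppose that $\frac{d}{dt}V(z(t))=0$ at some $t\in T$. As $J=0$ and $V_x\ne0$, the gradient of $U$ is a multiple of that of $V$. Hence
\[
0=\frac{d}{dt}F(z(t))=(1-\eta)z'+\frac{\sin z}{t^2}.
\]
Differentiating $|\cos z|^2=t^2$ gives $\re(\bar\eta z'\sin z)=-1$. Put $r=t^2$, and substitute the value of $z'$ together with $\sin^2z=1-r\eta^2$. Since $\re\frac1{1-\eta}=\frac12$, we get
\[
r=\re\frac{\bar\eta-r\eta}{1-\eta}
=\re\left(\bar\eta+r+\frac{1-r}{1-\eta}\right)=\lambda+r+\frac{1-r}{2},
\]
that is, $2\lambda=r-1$. Consequently
\[
k^2r=|\sin z|^4=|1-r\eta^2|^2=(1+r)^2-4r\lambda^2=4r-(r-1)^3,
\]
or
\begin{equation}\label{cubic}
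\frac{(r-1)^3}{r}=4-k^2.
\end{equation}
The left side is strictly increasing for $r>0$, its derivative being $(r-1)^2(2r+1)/r^2$. So $\frac{d}{dt}V(z(t))$ has at most one zero in $T$. If $k\ge2$ it has none, because then $\lambda>0$, whereas \eqref{cubic} forces $2\lambda=r-1\le0$.

By Rolle's theorem, $V$ takes each value on $C$ at most $1+1$ times if $|k|<2$, at most $2+0$ times if $k\ge2$, and at most $2+1$ times if $k\le-2$.
\end{proof}

\begin{lemma}\label{half}
In the half-plane $y>0$, equation \eqref{F} has at most five solutions if $b>0$, and at most one if $b\le0$.
\end{lemma}

\begin{proof}
Fix $y>0$. As $x$ goes from $0$ to $\pi/2$, the function $V$ moves strictly monotonically from $h(y):=y-k/\sinh y$ to $y$. Let $I$ be the set of $y>0$ for which $b$ lies between $h(y)$ and $y$, equality allowed. The level set $\{V=b,\ y>0,\ |x|\le\pi/2\}$ then consists of a graph $x=\xi(y)\in[0,\pi/2]$, $y\in I$, and its mirror image $x=-\xi(y)$. The function $\xi$ is continuous, since it is bounded and its graph is closed in the half-plane.

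Put $u(y)=U(\xi(y)+iy)$, and let $m$ be the number of points of $C$ at which $V=b$. When $b$ is strictly between $h(y)$ and $y$, the point $\xi(y)+iy$ lies in $\Omega$. By \eqref{along}, $u'$ vanishes at exactly $m$ such values of $y$.

\emph{Case $k>0$.} Here $h$ increases from $-\infty$ to $\infty$, so $I$ is an interval from $\max(b,0)$ to the root $y_*$ of $h(y)=b$, and $\xi(y_*)=0$. The graph and its mirror image thus join at $iy_*$ to form a single arc. The $m$ points of $C$ on it and their mirror images cut it into $2m+1$ pieces, and $U$ is strictly monotone along each. This includes the middle piece, because $U$ is strictly monotone on its right half and is odd in $x$. So $U=a$ at no more than $2m+1$ points of the arc. By Lemma \ref{critical}, $m\le2$, and $m=0$ if $b\le0$.

\emph{Case $k<0$.} Here $V\ge y$, so there are no solutions unless $b>0$. Also, $U$ has the sign of $x$. By symmetry we may assume $a\ge0$, and then all solutions lie on the graph $x=\xi(y)$. Since $h$ is strictly convex, $I=\{0<y\le b: h(y)\ge b\}$ is a union of at most two intervals, in whose interiors $y<b<h(y)$. Rolle's theorem and Lemma \ref{critical} give at most $2+m\le5$ solutions.
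\end{proof}

\begin{thm}\label{bound}
For every real $k$ and complex $w$, equation \eqref{lens} has at most $6$ solutions. In particular, it has at most $8$.
\end{thm}

\begin{proof}
We count the solutions of \eqref{F}. Conjugation takes those with $y<0$ to the solutions of $F(z)=a-ib$ with $y>0$. If $b\neq0$, no solution is real, and Lemma \ref{half}, applied to $b$ and $-b$, gives at most $5+1$ solutions.

If $b=0$, the lemma gives at most $1+1$ nonreal solutions. The real ones satisfy $x-k/\sin x=a$, whose left side is odd. On $(0,\pi/2]$ it is strictly increasing if $k>0$, and positive and strictly convex if $k<0$. Either way there are at most two real solutions, so at most four in all.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{bound} cannot be improved: Bergweiler and Eremenko found six solutions for $k=1.92$ and $w=-0.67i$ (see \cite[Section 6]{BE} and \cite[Section 4]{KL}). The proof shows how any such configuration must look. The parameter $w$ is not real, five solutions lie on one side of the real axis, and the sixth lies on the other side, where $\im z$ has the sign of $\im w$.

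The longer analysis in \cite{BE} gives more than the bound, since it also describes the regions of the $w$-plane in which each number of solutions occurs. Our argument does not give that description. Nor does it address lenses with an external shear, for which a bound of eight bright images is conjectured in \cite{KL}.

\end{document}
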